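# Universally Optimal Bounds for Imprecise Convex Hulls and Pareto Fronts in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the preprocessing model for imprecise points, a family of regions $F=(R_1,\dots,R_n)$ is known in advance, and the true points $p_i\in R_i$ are revealed later. An algorithm is *universally optimal* if, on every family $F$, it is within a constant factor of the best algorithm designed for $F$. Published algorithms of this kind work on the line or for restricted planar families, most recently overlapping unit squares.

We determine, up to a constant factor and an additive linear term, the complexity of the three-dimensional convex hull for every family of polyhedral regions of constant complexity. The regions may overlap arbitrarily and need not be fat, convex or connected. After polynomial preprocessing, we reconstruct the hull in $O(n+\log N(F))$ expected time, where $N(F)$ is the number of combinatorially distinct hulls that $F$ permits. Every algorithm needs $\Omega(\log N(F))$ time.

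For arbitrary axis-aligned boxes in $\mathbb R^3$, we obtain universally optimal algorithms, with no additive loss, for explicitly constructing both the convex hull and the Pareto front.

## 1 Introduction

Convex hulls, Pareto fronts and Delaunay triangulations are as hard to construct as sorted lists, and so they take $\Omega(n\log n)$ time. This bound assumes that nothing is known about the input beforehand. A natural question is exactly how much time prior geometric knowledge can save. We answer it for convex hulls and Pareto fronts in $\mathbb R^3$.

**Imprecise geometry.** In the model of Held and Mitchell [13], prior knowledge is a family of regions $F=(R_1,\dots,R_n)$. A *realization* $P\sim F$ consists of one point $p_i\in R_i$ per region. An algorithm first preprocesses $F$. In the *reconstruction* phase it may retrieve any $p_i$ in constant time, and it must build the desired structure on $P$.

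### 1.1 From worst-case to universal bounds

For disjoint planar regions, linear reconstruction time is often possible [5, 13, 18, 20]. In space, disjointness does not suffice. Consider $n$ disjoint unit cubes in a row. Their points can lie on a common cylinder in any angular order, and this order forms a cycle in the graph of the hull. That graph has at most $8^n$ edge subsets, so there are $2^{\Omega(n\log n)}$ possible hulls. Other families have only one possible hull. We therefore want a guarantee that adapts to $F$.

**Universal optimality.** The *universal cost* of an algorithm on $F$ is its maximum expected reconstruction time over all $P\sim F$. We write $\texttt{universal}$ for the least such cost of any algorithm. An algorithm is *universally optimal* if its cost is $O(\texttt{universal})$ on every $F$.

Van der Hoog, Kostitsyna, Löffler and Speckmann achieve this for sorting intervals [14] and for the Pareto front of disjoint rectangles [15]. Löffler and Raichel [19] achieve it for the convex hull of unit disks of bounded ply. The work closest to ours is by de Berg, Bække, Eriksen, van der Hoog, Rotenberg and Rutschmann [2]. They allow unbounded overlap, for the Pareto front of unit squares, using a unit grid and the linear order along a planar staircase.

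**Instance-optimality.** A related goal is to retrieve only $O(r)$ points, where $r$ is the minimum needed for the instance $(F,P)$ [4]. In the plane this is possible in polylogarithmic time per retrieval [2, 3]. These bounds do not give universally optimal time: for $r=\Theta(n)$ they are no better than ignoring $F$.

| Regions | Overlap | Structure | Preprocessing | Reconstruction | Source |
|---|---|---|---|---|---|
| Intervals | any | sorting | $O(n\log n)$ | $O(\texttt{universal})$ | [14] |
| Rectangles | none | front | $O(n\log n)$ | $O(\texttt{universal})$ | [15] |
| Unit disks | bounded | hull | $O(n\log n)$ | $O(\texttt{universal})$ | [19] |
| Lines in $\mathbb R^2$ | any | hull | $O(n^2)$ | $O(n\alpha(n))$ | [12] |
| $O(1)$-gons | any | hull | $O(n\log^3 n)$ | $O(r\log^3 n)$ | [3] |
| Rectangles | any | front | $O(n\log n)$ | $O(r\log n)$ | [2] |
| Unit squares | any | front | $O(n\log n)$ | $O(\texttt{universal})$ | [2] |
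| **Polyhedral, in $\mathbb R^3$** | any | hull | polynomial | $O(n+\texttt{universal})$ | Thm. 15 |
| **Boxes in $\mathbb R^3$** | any | hull, front | polynomial | $O(\texttt{universal})$ | Thms. 16, 20 |

*Table 1. Our bounds and the bound of [12] hold in expectation. The last row is for explicit output.*

**Contributions.** We reconstruct the convex hull for arbitrary polyhedral regions in $O(n+\log N(F))$ expected time (Theorem 15). This is the time to read the points plus the information-theoretic lower bound. For boxes, we match the linear term with a lower bound as well, for hulls (Theorem 16) and for Pareto fronts (Theorem 20). We know of no published result of this kind in three dimensions.

The proof also identifies the only obstacle to linear time. A family is hard exactly when some convex polytope meets all regions and has facets that are each crossed by many regions.

**Scope.** Our algorithms are randomized, and the preprocessing polynomial has a large degree. We optimize time and make no claim of instance-optimal retrievals. We assume general position and write the output explicitly, whereas [2] permits degenerate inputs and output that points into precomputed structures. Curved regions remain open.

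**Earlier ideas that we use.** Our lower bound generalizes the argument of [2] that groups regions sharing a point. Drawing the samples of an incremental construction [8] during preprocessing follows Ezra and Mulzer [12]. Passing witnesses through a Dobkin–Kirkpatrick hierarchy follows Chan [6]. The exponential map from staircases to polytopes is due to Bayer, Peeva and Sturmfels [1].

## 2 Preliminaries

**Restricting $F$ and $P$.** A *polyhedral region* is a union of $O(1)$ *parts*. Each part is the convex hull of $O(1)$ points in $\mathbb R^3$ and may have any dimension. For the hull problem, $n\ge4$ and only realizations with no four coplanar points are considered. The output lists the facets as index triples, with their adjacencies. Let $N(F)$ be the number of possible outputs.

We use a real RAM with $O(\log n)$-bit integers for addressing. Reals support arithmetic and comparisons, but not rounding. Algorithms must always be correct, and $P$ is independent of their random choices. Logarithms are binary.

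**Observation 1.** *Every algorithm has universal cost $\Omega(\log N(F))$, regardless of its preprocessing.*

Indeed, for fixed random choices the reconstruction is a ternary decision tree. Its average depth over $N(F)$ inputs with distinct outputs is at least $\log_3N(F)$.

**Polytopes.** A *polytope* $X$ is convex, bounded and three-dimensional, and $|X|$ is its number of facets. Two facets are *adjacent* if they share an edge. A point *violates* a facet if it lies strictly beyond its plane. The set $V_X(p)$ of facets violated by $p$ is connected under adjacency. Dually, the vertices in an open halfspace induce a connected subgraph. A *witness* for $p$ in $X$ is a set of at most four vertices whose hull contains $p$. We write $X^\circ$ for the polar about a given interior point.

**Generic polytopes.** A polytope $W$ with a marked interior point $o$ is *generic* if the coordinates of $o$ and of its vertices are algebraically independent over the coordinates of $F$. Then $W$ is simplicial and has no accidental incidence or parallelism with $F$.

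We make a polytope $W_0$ with interior point $o_0$ generic as follows. Move its $i$-th vertex $v_i$ to $v_i+\varepsilon_i(v_i-o_0)$, for infinitesimals $\varepsilon_1\gg\varepsilon_2\gg\cdots$. Then add still smaller independent infinitesimals to all coordinates, including those of $o_0$. This triangulates each facet from its first vertex, so it takes linear time. The resulting *perturbation* contains $W_0$ in its interior.

Every real test in this paper, including those in the tools below, is the sign of a polynomial of bounded degree in $O(1)$ input coordinates and infinitesimals. Hence it takes constant time [11].

### 2.1 Tools

- **Merging [7, 6].** The intersection of two polytopes and the hull of their union can be computed in linear time.
- **Ray shooting [9].** An intersection of $k$ halfspaces with a known interior point can be preprocessed in $O(k\log k)$ time. The facet where a ray starting in it leaves is then found in $O(\log k)$ time. In particular, we can find a halfspace violated by a query point, if there is one.
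- **Thinning [9].** Let $S$ be a set of facets of $X$ with $|X|\ge4|S|+c_0$, for an absolute constant $c_0$. In $O(|X|)$ time we can drop the halfspaces of $\Omega(|X|)$ pairwise non-adjacent facets outside $S$, each with at most 11 edges, and obtain a polytope $X^+\supseteq X$. (At least half of the facets have at most 11 edges, and keeping $O(1)$ further facets ensures boundedness.) Each new vertex violates exactly one facet of $X$, which we record.
- **Divisions [17].** Take a planar graph with $m$ vertices and an exponentially increasing sequence $r_0,r_1,\dots$, with $r_0$ above an absolute constant. In $O(m)$ total time we obtain, for each $j$, a cover of the edges by $O(1+m/r_j)$ subgraphs. Each has at most $r_j$ vertices, of which $O(\sqrt{r_j})$ are shared with other subgraphs of level $j$. The subgraphs form a tree in which each node is the union of its children.
- **Triangulation hierarchies [16].** Given a triangulation of a triangle, we can compute in linear time a sequence of coarser triangulations whose sizes decrease geometrically to a constant. Each triangle overlaps $O(1)$ listed triangles of the next finer one.
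- **Point location [10].** For $k$ hyperplanes in fixed dimension, polynomial preprocessing lets us find the face containing a query point in $O(\log k)$ time.

The next four lemmas are variants of results in [6] and [8]. Appendix A proves them.

**Lemma 2.** *Let $X^+$ be a thinning of $X$. Let $p\in\operatorname{conv}Z$, where $Z$ consists of $O(1)$ points, each in $X$ or a vertex of $X^+$. In $O(1)$ time we find a facet of $X$ violated by $p$, or at most four points whose hull contains $p$, each in $Z\cap X$ or a vertex of $X$.*

**Lemma 3.** *Given polytopes $A\subseteq B$, we find witnesses in $B$ for all vertices of $A$ in $O(|A|+|B|)$ time. Dually, we find for each facet $f$ of $B$ at most four facets of $A$ such that every point violating $f$ violates one of them.*

**Lemma 4.** *Let $K$ be the hull of a subset of $P$. Let each point of $Y\subseteq P$ come with a violated facet of $K$, and let $w_Y(f)$ count the points of $Y$ violating $f$. We can compute $\operatorname{conv}(K\cup Y)$ in $O(|K|+\sum_fw_Y(f)^2)$ time.*

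A *$\rho$-sample* contains each element independently with probability $\rho$.

**Lemma 5.** *Fix $X,D\subseteq P$ with $|X|\ge4$, and let $\rho\le1/2$. Let $K$ be the hull of $X$ and a $\rho$-sample of $D$. Then*
$$\mathbb E\sum_{f\text{ facet of }K}w_D(f)^2=O\big(\rho^{-2}(|X|+\rho|D|)\big).$$
*Moreover, applying Lemma 4 to any subset of an independent $2\rho$-sample of $D$ takes $O(|X|+\rho|D|)$ expected time.*

## 3 A universal lower bound

A *selection* is a choice of one part $\Delta_i$ of each region such that $\prod_i\Delta_i$ contains a realization in general position. Such realizations are then dense in the product, because it is convex and degeneracy is a polynomial condition.

**Definition 6.** A part $\Delta$ *crosses* a facet $f$ of a generic polytope if $\Delta$ meets $f$ but no edge of $\Delta$ does.

Take a selection and a generic polytope $W$ whose interior meets every $\Delta_i$. Assign some of the parts to one crossed facet each, and let $n_f$ be the number assigned to $f$. Let $\Phi(F)$ be the maximum of $\sum_fn_f\log n_f$ over all these choices.

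**Lemma 7.** *If $\Delta$ crosses $f$, then $\Delta$ contains a triangle $abc$, where $a$ and $b$ lie in the relative interiors of two different edges of $f$, and $c$ violates $f$.*

*Proof.* The plane of $f$ meets $\Delta$ and contains none of its vertices. So some vertex $c$ violates $f$.

The section of $\Delta$ by this plane is a polygon or a segment. Its vertices lie on edges of $\Delta$, hence outside $f$. If the section contains $f$, we are done. Otherwise one of its sides meets $f$. That side lies in the plane of a 2-face of $\Delta$, which avoids the vertices of $f$. It therefore passes through the relative interiors of two edges of $f$. ∎

**Theorem 8.** $\Phi(F)=O(n+\log N(F))$.

*Proof.* Fix $W$ and an assignment. For each facet $f$, put $k_f=\lfloor n_f/6\rfloor$. Choose $2k_f$ of its parts for which Lemma 7 gives the same two edges, and split them into two halves. Choose any of the $k_f!$ perfect matchings between the halves. We construct one realization in which all matched pairs, over all facets, are hull edges.

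Place the point of every unmatched part in the interior of $W$. For a facet $f$, use affine coordinates in which $f=\operatorname{conv}(0,e_1,e_2)$, the two chosen edges meet at $0$, and $W\subseteq\{z\le0\}$. For small $\delta>0$ and $s=1,\dots,k_f$, define the ray and plane
$$\ell_s=\{t(1,s^2,2\delta s):t>0\},\qquad h_s:\ z=\delta(sx+y/s).$$
We have $s+s'^2/s\ge2s'$, with equality only for $s'=s$. Thus $h_s$ contains $\ell_s$, and every other ray $\ell_{s'}$ is strictly below it.

Consider the triangle $abc$ of a part in the $s$-th pair. For $\delta=0$, the ray $\ell_s$ crosses its plane transversally, in the open segment $ab$. For small $\delta>0$ the crossing has $z>0$, so it lies in the relative interior of the triangle. Place the point there. If the two points of the pair coincide, slide one slightly within the intersection of its triangle with $h_s$.

As $\delta\to0$, the plane $h_s$ tends to $z=0$. Each point not matched at $f$ tends to the interior of $W$ or to the relative interior of another facet, where $z<0$. So for small $\delta$, the plane $h_s$ supports the point set and contains exactly the $s$-th pair. That pair is a hull edge, and it remains one after a small perturbation into general position.

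A hull has fewer than $3n$ edges, so it contains at most $8^n$ of our matchings. Hence $\prod_fk_f!\le8^nN(F)$. Taking logarithms proves the theorem. ∎

## 4 Overview of the reconstruction program

By Theorem 8, it suffices to run in $O(n+\Phi(F))$ time. We insert random samples of doubling size. Lemmas 4 and 5 make this linear in total, once we know a violated facet for each new point outside the current hull. There are three difficulties in finding these facets.

**Starting a search.** We cannot spend logarithmic time per region to find where it meets the current polytope. Section 5.1 locates all regions together in linear time. It moves whole precomputed sets of queries through a hierarchy.

**Paying for a search.** Section 5.3 searches outward from these locations, in the pieces of a separator decomposition. A search is expensive only if its region crosses a facet of a high-level separator. There are few such facets, so many expensive searches force a large $\Phi(F)$.

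**Keeping the lower bound applicable.** This charging requires a polytope that meets every region, and the hull of a sample need not do so. Section 6 first finds such a polytope $L$, which may be too large to process in every round. Each round then searches a small polytope that contains $L$, and transfers the answers to the current hull.

## 5 An efficient search in a polytope

### 5.1 Locating all regions at once

**Lemma 9.** *Any $n$ parts can be preprocessed in polynomial time so that, given a generic polytope $W$, we find in $O(n+|W|)$ time a set of $O(1)$ facets for each part $\Delta$, called its anchors, with the following properties.*

1. *If $\Delta$ misses $W$, then every point of $\Delta$ violates an anchor.*
2. *Every facet met by an edge of $\Delta$ is an anchor, and every component of $\Delta\cap\partial W$ meets an anchor.*
3. *Every vertex of $\Delta$ in $W$ lies in $\operatorname{conv}(\{o\}\cup f)$ for some anchor $f$.*

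*Proof.* An *object* is the affine hull $X$ of a vertex, edge or 2-face of a part. Each line or plane is taken twice, equipped with a fixed nonconstant affine function $\ell$ and with $-\ell$. There are $O(n)$ objects.

**Marks.** Use $o$ as the origin. We define the *mark* of $X$, a point of $\partial W$, together with a supporting plane $h$ at the mark.

- If $X$ is a point, the mark is where the ray from $o$ through $X$ meets $\partial W$. Here $h$ is the plane of that facet.
- If a line or plane $X$ misses $W$, let $\lambda W$ be the smallest scaled copy touching $X$, and let $x$ be the contact point. The mark is $x/\lambda$, and $h$ satisfies $X\subseteq\lambda h$.
- If a line or plane $X$ meets $W$, the mark minimizes $\ell$ on $X\cap W$. By linear programming duality, we can choose $h$ so that all points of $X$ with smaller $\ell$ lie strictly beyond $h$.

By genericity the marks are unique, and only planes missing $W$ have their mark at a vertex.

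Triangulate the normal cone of each vertex, using its facet normals. Group the objects into *classes*: one for each facet or edge, holding the objects whose mark is in its relative interior, and one for each of these cones, holding the planes that miss $W$ and whose normal pointing away from $o$ lies in it. Ties between cones are broken by a fixed infinitesimal displacement.

Each class has at most three *defining facets*: the facet itself, the two at the edge, or the three spanning the cone. A point strictly beyond $h$ violates a defining facet. The anchors of $\Delta$ are the defining facets of the classes of its objects.

**The three properties.** For (1), let $\lambda W$ first touch $\Delta$ in the relative interior of a face $\varphi$. A plane separating the two contains $\varphi$. By genericity it is the plane $\lambda h$ of the object $\operatorname{aff}\varphi$. So $\Delta$ lies strictly beyond $h$.

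Property (3) and the first half of (2) are immediate. Now consider a component of $\Delta\cap\partial W$ that meets no edge of $\Delta$. If it is all of $\partial W$, it meets every anchor. Otherwise it meets a 2-face $\varphi$. The closed curve $\operatorname{aff}\varphi\cap\partial W$ cannot leave $\varphi$ without meeting an edge. So the component contains this curve, and with it a mark.

**Implicit sets.** It remains to compute the classes. A *range* is a set of objects selected by one of finitely many fixed Boolean combinations of polynomial inequalities, with $O(1)$ real parameters. By convexity, membership in a class is a local condition that depends only on $o$ and the defining facets. So every class is a range.

Substitute the objects into these polynomials, and treat each monomial in the parameters as a new variable. This gives $O(n)$ hyperplanes in constant dimension. The selected set is constant on each face of their arrangement. Call these polynomially many sets *canonical*.

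Give the objects polynomially bounded integer weights so that distinct canonical sets have distinct total weights. This can be done greedily, since each pair of sets forbids one value for the last object on which they differ. Store a table from total weights to canonical sets. For every canonical set $A$, build a point location structure for its own $O(|A|)$ hyperplanes. Given a range $B$, it returns the weight of $A\cap B$ in $O(\log(2+|A|))$ time.

This supports a *transfer*. Suppose we know the canonical sets of $k$ disjoint ranges, and they cover $k'$ new ranges. Suppose also that each old range has a list of $O(1)$ new ranges that includes all those it meets. Adding the weights of the intersections and consulting the table identifies every new canonical set. The time is
$$O\Big(k'+\sum_A\log(2+|A|)\Big)=O\big(k'+k+\sqrt{nk}\big).$$

**Classes of cones.** Intersect the cones with the boundary of a tetrahedron around the origin, and triangulate the resulting polygons. Build a triangulation hierarchy on each of the four faces. The planes whose normal passes through a given triangle form a range. Transfer these ranges from coarse to fine, and finally to the classes. As the sizes are geometric, this takes $O(m+\sqrt{nm})$ time for a polytope with $m$ facets.

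**Classes of facets and edges.** Thin $W^\circ$ repeatedly. This gives generic polytopes inside $W$ of geometrically decreasing size, each obtained by deleting independent vertices of degree at most 11. Let $U\subseteq U'$ be consecutive ones. Each facet of $U$ is violated by at most one vertex of $U'$, which is recorded.

In all three cases of the definition, passing from $U$ to $U'$ either keeps the mark or moves it strictly beyond $h$. A mark that is kept remains in the same face, since both polytopes are simplicial. A mark that moves lies in a face with a vertex beyond $h$. That vertex violates a defining facet of the old class, so there are at most three candidates for it, each incident to $O(1)$ faces.

Hence one transfer computes the facet and edge classes of $U'$ from the classes of $U$. We compute the cone classes of $U'$ afresh. Summing over the hierarchy gives $O(|W|+\sqrt{n|W|})$ time. Listing the final classes takes $O(n+|W|)$ time. ∎

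### 5.2 Coarsening a polytope

Put $g_j=2^{2^j}$.

**Lemma 10.** *For a polytope $X$ with $m$ facets, we can compute the following for all $j\ge0$ in $O(m)$ total time.*

1. *A set $S_j$ of $O(m/g_j)$ facets, with $S_{j+1}\subseteq S_j$, and $S_j=\emptyset$ once $g_j\ge m$.*
2. *A partition of the other facets into $j$-pieces, with no adjacency between different pieces. The closure of a piece, meaning the piece and all facets adjacent to it, has size $O(g_j^2)$.*
3. *A polytope $X^{(j)}\supseteq X$, obtained by $O(\log g_j)$ thinnings. It retains $O(1+m/g_j)$ facets, including all of $S_j$.*

*For every vertex $q$ of $X^{(j)}$ outside $X$, the set $V_X(q)$ lies in one $j$-piece. The piece of such a vertex, or of a facet, is found in $O(j+1)$ time.*

*Proof.* Apply the division tool to the adjacency graph, with $r_j=\Theta(g_j^2)$. Let $S_j$ be the shared vertices of level $j$. Let a piece consist of the unshared vertices of one subgraph. The pieces are nested across levels, so parent pointers locate them. All levels with $g_j\ge m$ are taken to be equal.

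For $j=0,1,\dots$ in turn, thin the current polytope while protecting $S_j$, until it has at most $4|S_j|+m/g_j+c_0$ facets. The sizes decrease geometrically, which gives (3) and the time bound.

Finally, $V_X(q)$ is connected and avoids $S_j$. One of its facets was recorded when $q$ was created. ∎

### 5.3 Searching from the anchors

**Lemma 11.** *Fix a selection and a generic polytope $W$ whose interior meets every $\Delta_i$. There are numbers $c_i$, depending only on $W$ and $\Delta_i$, with*
$$\sum_{i=1}^nc_i=O(n+|W|+\Phi(F)),$$
*such that the following query takes $O(c_i)$ time after $O(|W|)$ preprocessing. Given $p\in\Delta_i$ and the anchors of $\Delta_i$, return a facet violated by $p$, or $O(1)$ points among $o$ and the vertices of $W$ whose hull contains $p$.*

*Proof.* Put $m=|W|$ and apply Lemma 10. For each $j$-piece, build a ray shooting structure on the facets in its closure that $W^{(j)}$ retains. A triangle belongs to $O(1)$ closures per level. So the total time is $O(\sum_j(1+m/g_j)\log g_j)=O(m)$, where the sum ends at the first $j$ with $g_j\ge m$.

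For a query in $\Delta=\Delta_i$, we make attempts $j=0,1,\dots$. Attempt $j$ *chooses* the $O(1)$ many $j$-pieces that contain an anchor or a facet adjacent to one. Let $G$ be the intersection of the halfspaces stored for these pieces and the halfspaces of the anchors in $S_j$. Then $G\supseteq W^{(j)}$, and ray shooting in $G$ takes $O(\log g_j)$ time.

**Claim.** *Suppose $\Delta$ crosses no facet of $S_j$. If $y\in G$ violates a facet $f$ of $W$ that meets $\Delta$, then $y\in W^{(j)}$. In particular, $\Delta\cap G\subseteq W^{(j)}$.*

By Lemma 9(2), there is a path of facets meeting $\Delta$ from $f$ to an anchor. All facets before the first anchor are crossed by $\Delta$, so they avoid $S_j$. Thus $f$ lies in a chosen piece or is an anchor in $S_j$. The latter is impossible because $y\in G$.

The connected set $V_W(y)$ cannot leave the piece of $f$, since $y$ satisfies the adjacent facets of $S_j$. It also contains no retained facet of that piece. Hence $y\in W^{(j)}$.

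For the last statement, take $y\in\Delta\setminus W$. A segment from $\Delta\cap\operatorname{int}W$ to $y$ leaves $W$ through a facet that meets $\Delta$ and is violated by $y$. This proves the claim.

**One attempt.** If $p\notin G$, we return a violated facet. Otherwise we resolve $y=p$ by the following recursion, described under the hypothesis of the claim. Let $\varphi$ be the smallest face of $\Delta$ containing $y$.

- If $\dim\varphi\ge1$, take a line through $y$ parallel to an edge of $\varphi$, and intersect it with $\varphi\cap G$. Recurse on each endpoint that lies in a proper face of $\varphi$. Any other endpoint lies on a known facet of $W^{(j)}$, by the claim.
- If $y$ is a vertex of $\Delta$ in $W$, use Lemma 9(3).
- If $y$ is a vertex of $\Delta$ outside $W$, extend the ray from $o$ through $y$ until it leaves $G$. All points beyond $y$ violate every facet that $y$ violates. By the claim, the exit point exists and lies on a known facet of $W^{(j)}$.

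For a point on a facet $f$ of $W^{(j)}$, binary search finds three vertices of $f$ whose hull contains it. This takes $O(\log g_j)$ time, because $f$ has $O(g_j^2)$ edges. To see this, let $q\notin W$ be a vertex of $W^{(j)}$. For each retained facet through $q$, the point $q$ lies in the plane of the original triangle but outside it, and so violates a neighbor of that triangle. All retained facets through $q$ therefore lie in the closure of the piece of $q$, and $f$ lies in only $O(1)$ closures.

The recursion has depth at most three. It yields $O(1)$ points, each equal to $o$ or to a vertex of $W$ or $W^{(j)}$. We check that their hull contains $p$. If so, $O(\log g_j)$ applications of Lemma 2 answer the query. If any step fails, we proceed to attempt $j+1$. Answers are therefore always correct, and attempt $j$ takes $O(\log g_j)$ time.

**Total cost.** Let $j(i)$ be the least $j$ such that $\Delta_i$ crosses no facet of $S_j$. Attempt $j(i)$ succeeds, so we may take $c_i=\log g_{j(i)}$. If $j(i)=j+1\ge1$, assign $\Delta_i$ to a crossed facet $f\in S_j$.

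If $n_f\ge\sqrt{g_j}$, then $c_i=2\log g_j\le4\log n_f$. These parts contribute at most $4\Phi(F)$. For each $j$, there are at most $|S_j|\sqrt{g_j}=O(m/\sqrt{g_j})$ other parts with $j(i)=j+1$. Together they contribute $O(m\sum_j\log g_j/\sqrt{g_j})=O(m)$. Parts with $j(i)=0$ contribute $O(n)$. ∎

## 6 A reconstruction program for polyhedral regions

**Preprocessing phase.** Put $T=\lfloor(\log n)/20\rfloor$ and $\rho_t=2^{t-T}$. For $0\le t\le T$, draw mutually independent $\rho_t$-samples $A_t$ and $B_t$ of the indices. Note that $A_T$ and $B_T$ contain all indices. Preprocess the parts of the regions in each sample with Lemma 9.

**Reconstruction phase.** Retrieve every $p_i$ and find a part $\Delta_i$ containing it. This is a selection. Let $o_0$ be the centroid of $p_1,\dots,p_4$. Write $P[I]$ for the points with indices in $I$.

### 6.1 Stage 1: a polytope that meets every region

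**Lemma 12.** *In $O(n)$ expected time we compute the hull $L$ of a subset of $P$ that includes $p_1,\dots,p_4$, such that $L$ meets every $\Delta_i$.*

*Proof.* Let $D_0$ contain all indices. Compute $L_0=\operatorname{conv}(\{p_1,\dots,p_4\}\cup P[A_0])$ directly, in $O(\rho_0n\log n)=O(n)$ expected time. For $t\ge1$, define
$$D_t=\{i:\Delta_i\cap L_{t-1}=\emptyset\},\qquad L_t=\operatorname{conv}(L_{t-1}\cup P[A_t\cap D_t]).$$

Apply Lemma 9 to $A_t$ and the perturbation of $L_{t-1}$. By property (1), $i\in D_t$ exactly when $\Delta_i$ misses the intersection of its anchors' halfspaces. In that case we also obtain a facet violated by $p_i$. By general position, the violation persists without the perturbation. Lemma 4 now computes $L_t$.

The sets $D_t$ decrease, and $D_t$ is independent of $A_t$. Condition on the samples before $A_{t-1}$ and apply Lemma 5 with $D=P[D_{t-1}]$. It shows that round $t$ takes $O(\rho_tn)$ expected time, which sums to $O(n)$.

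Finally, $L=L_T$ meets each $\Delta_i$: either $L_{T-1}$ meets it, or $p_i$ was inserted. ∎

Apply Lemma 10 once to $L^\circ$, and let $C_j$ be the polar of $(L^\circ)^{(j)}$. Then $C_j$ is the hull of $O(1+n/g_j)$ vertices of $L$. The pieces are now sets of vertices of $L$.

**Lemma 13.** *Let $Q\supseteq C_j$ be a polytope, and let $H$ be the set of vertices of $L$ outside $Q$. Let $z$ count the pairs of a point of $P$ and a facet of $Q$ that it violates. We can compute $\operatorname{conv}(C_j\cup H)$ in $O(|C_j|+|Q|\log g_j+zg_j^4)$ time.*

*Proof.* Lemma 3 gives each vertex of $Q^\circ$ a witness in $C_j^\circ$. Descend to $L^\circ$ with Lemma 2. For each facet of $Q$, this finds a vertex of $L$ that violates it, if one exists.

The vertices of $L$ in an open halfspace that avoids $C_j$ are connected and avoid $S_j$. So they lie in one piece. Scanning these pieces lists $H$ in $O(zg_j^2)$ time. The witnesses also give each $y\in H$ a violated facet of $C_j$.

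We insert $H$ with Lemma 4. By the same connectivity argument, $w_H(f)=O(g_j^2)$ for each facet $f$ of $C_j$. If $y$ violates $f$, then each vertex of $f$ has a neighbor in $L$ beyond $f$, and that neighbor is in the piece of $y$. So $f$ is spanned by vertices in the closure of that piece. By planarity, $y$ violates $O(g_j^2)$ facets. Hence $\sum_fw_H(f)^2=O(|H|g_j^4)$, and $|H|\le z$. ∎

### 6.2 Stage 2: constructing the hull

The next lemma transfers answers from a coarse polytope to the current hull.

**Lemma 14.** *Let $q$ lie outside a polytope $K$. If $p$ violates no facet in or adjacent to $V_K(q)$, then the segment $qp$ meets $K$.*

*Proof.* Walk from $q$ to $p$, and let $y$ be the first point that violates no facet of $V_K(q)$. It lies in the plane of some $f\in V_K(q)$. A neighbor of $f$ outside $V_K(q)$ is violated by neither $p$ nor $q$, and hence not by $y$. So $y$ violates no neighbor of $f$, which means $y\in f$. ∎

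Compute $K_0=\operatorname{conv}(\{p_1,\dots,p_4\}\cup P[B_0])$ directly. Then run Algorithm 1 for $t=0,\dots,T-1$.

> **Algorithm 1: round $t$.** Put $\rho=\rho_t$. Let $j$ and $k$ be the least indices with $g_j\ge\rho^{-1}$ and $g_k\ge\rho^{-18}$.
>
> 1. Compute $K=\operatorname{conv}(K_t\cup C_j)$ and $Q=K^{(k)}$. Build a ray shooting structure for the closure of each $k$-piece of $K$.
> 2. Let $H$ be the vertices of $L$ outside $Q$. Compute $K'=\operatorname{conv}(K\cup H)$ by Lemma 13 and merging.
> 3. Let $W$ be the perturbation of $\operatorname{conv}(K'\cup Q)$. Apply Lemma 3 to $K\subseteq W$, and Lemma 9 to $B_{t+1}$ and $W$.
> 4. For each $i\in B_{t+1}$, query $p_i$ in $W$ with Lemma 11.
>    - If $p_i$ violates a facet of $W$, obtain a violated facet of $K$ from Lemma 3.
>    - Otherwise, remove the infinitesimals from the returned points. For each of them that is a vertex of $Q$ outside $K$, test $p_i$ against the closure of its $k$-piece.
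> 5. Let $Y$ be the points for which a violated facet of $K$ was found. Compute $\operatorname{conv}(K\cup Y)$ by Lemma 4, and merge it with $K'$ to obtain $K_{t+1}$.

**Correctness.** Every vertex of $L$ lies in $Q$ or in $H$. So the interior of $W$ contains $L$ and meets every $\Delta_i$, as Lemma 11 requires.

Suppose that step 4 finds no violated facet for $p_i$. By passing to the limit, $p_i$ is in the hull of the unperturbed returned points. Each of them lies in $K'$ or is a vertex of $Q$ outside $K$. If there are none of the second kind, then $p_i\in K'$. Otherwise $p_i$ lies on a segment $qh$, where $h\in K'$ and $q$ is a convex combination of points of the second kind.

If $q\in K$, then again $p_i\in K'$. If not, $V_K(q)$ is contained in the tested pieces. By Lemma 14, the segment $qp_i$ contains a point of $K$. Since $p_i$ lies between that point and $h$, we get $p_i\in K'$.

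Therefore $K_{t+1}=\operatorname{conv}(K'\cup P[B_{t+1}])$, and $K_T=\operatorname{conv}P$.

**Running time.** Let $X_t$ consist of $p_1,\dots,p_4$, the sets $P[B_s]$ and $H$ of all rounds $s<t$, and the vertices of the polytopes $C_j$ of all rounds $s\le t$. In round $t$ we have $K=\operatorname{conv}(X_t\cup P[B_t])$, and $X_t$ is independent of $B_t$.

Put $\mu_t=\mathbb E|X_t|+\rho_tn$. Then $\mathbb E|K|=O(\mu_t)$, and Lemma 5 gives $\mathbb E\sum_fw_P(f)^2=O(\mu_t/\rho^2)$.

The polytope $Q$ retains $O(1+\rho^{18}|K|)$ facets of $K$. Sum the inequality $w\le\rho^{-10}+\rho^{10}w^2$ over these facets. For the quantity $z$ of Lemma 13, this gives
$$\mathbb E|H|\le\mathbb Ez=O(\rho^{-10}+\rho^8\mu_t).$$
Since $\rho\ge n^{-1/20}$, we have $\rho^{-18}\le\rho n$. Hence
$$\mu_{t+1}\le(1+O(\rho_t))\mu_t+O(\rho_tn).$$
The product of the factors $1+O(\rho_t)$ is bounded, so $\mu_t=O(\rho_tn)$.

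We have $g_j\le\rho^{-2}$ and $g_k\le\rho^{-36}$. In particular, $\mathbb E[zg_j^4]=O(\rho n)$. By Lemmas 5, 9 and 13, all work in the round other than the queries of Lemma 11 takes $O(\rho n\log(2/\rho))$ expected time.

The polytope $W$ has $O(n)$ facets and is independent of $B_{t+1}$. The expected cost of the queries is therefore
$$O\Big(\rho\,\mathbb E\sum_ic_i\Big)=O\big(\rho(n+\Phi(F))\big).$$
Summing over all rounds and applying Theorem 8 proves our main result.

**Theorem 15.** *Any family $F$ of $n$ polyhedral regions in $\mathbb R^3$ can be preprocessed in polynomial time and space so that, for every $P\sim F$ in general position, $\operatorname{conv}P$ is reconstructed in expected time*
$$O(n+\Phi(F))\subseteq O(n+\log N(F)).$$

By Observation 1, this is universally optimal among algorithms that read all $n$ points. It also follows that $n+\log N(F)=\Theta(n+\Phi(F))$.

## 7 Universally optimal reconstruction programs for boxes

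Now let the regions be axis-aligned boxes with positive side lengths. We remove the additive loss by discarding irrelevant boxes during preprocessing.

### 7.1 The convex hull

**Theorem 16.** *For axis-aligned boxes in $\mathbb R^3$, polynomial preprocessing allows the convex hull to be explicitly reconstructed in universally optimal expected time.*

*Proof.* For each of the eight orthants $\sigma$, let $b_i^\sigma$ be the corner of $R_i$ that is minimal in the directions of $\sigma$. Put $E_\sigma=\operatorname{conv}\{b_i^\sigma:1\le i\le n\}$.

A hull vertex $p_i$ is uniquely extreme in some direction in the interior of an orthant $\sigma$. In that direction, $R_i$ extends strictly beyond $E_\sigma$. We may therefore discard every box contained in all eight sets $E_\sigma$, without changing $N(F)$. Let $n'$ boxes remain.

For some $\sigma$, at least $n'/8$ boxes are not contained in $E_\sigma$. Choose a strictly convex body that contains $E_\sigma$ in its interior but contains none of these boxes. Each of them has interior points on both sides of its boundary. Place their points at distinct positions on the boundary, and place all other points in $E_\sigma$. After a small perturbation, the hull has at least $n'/8$ vertices.

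Writing the output thus has universal cost $\Omega(n')$. Together with Observation 1, this matches Theorem 15 on the remaining boxes. ∎

### 7.2 The Pareto front

Here general position means distinct coordinates on each axis. A point *dominates* another if it is larger in all three coordinates. Let $p\wedge q$ be the coordinatewise minimum.

The *Pareto front* $\operatorname{PF}(P)$ is the graph on the undominated points that joins $p$ and $q$ when no point of $P$ dominates $p\wedge q$. In the plane, this rule joins consecutive points of the staircase. In space, it gives the graph of the Scarf complex [1]. Let $N_{\rm PF}(F)$ count the possible fronts. Observation 1 holds for $N_{\rm PF}$ as well.

The planes of all box faces form a grid of open *cells*. A *column* is a row of cells parallel to an axis. One cell dominates another if its grid index is larger on all three axes. A cell is *free* if no lower corner of a box dominates its points.

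**The exponential map.** Translate $F$ into the positive orthant. Scale the axes in order, so that every gap between grid values on an axis is at least 1 and exceeds the whole extent of $F$ on each earlier axis by at least 1. For $M>16$, define
$$u(p)=(M^{-p_1},M^{-p_2},M^{-p_3})\in(0,1]^3,$$
where the subscripts denote coordinates. Boxes map to boxes. Let $F_M$ consist of the image boxes and the three point regions $4e_1,4e_2,4e_3$. We use the following fact.

$(*)$ *If a convex set contains $4e_1,4e_2,4e_3$ and has $y\in(0,1]^3$ on its boundary, then none of its points is smaller than $y$ in all coordinates.*

Indeed, let $a$ be an inner normal at $y$, and put $c=\langle a,y\rangle$. Then $4a_k\ge c$ for all $k$. Multiplying by $y_k$ and summing gives $4c\ge c\sum_ky_k$, so $c\ge0$. Thus $a$ is nonnegative and nonzero, which proves $(*)$.

**Lemma 17.** *For all large $M$, the graph of $\operatorname{conv}(u(P)\cup\{4e_1,4e_2,4e_3\})$, restricted to $u(P)$, is $\operatorname{PF}(P)$. This persists under small perturbations.*

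*Proof.* By $(*)$, dominated points map to the interior. If $p$ is undominated, consider the function $\sum_ku_k/u_k(p)$. It equals 3 at $u(p)$, is at least 4 at the added points, and tends to infinity with $M$ at all other image points. So $u(p)$ is a vertex.

Let $p$ and $q$ be undominated. If $r$ dominates $p\wedge q$, then for large $M$ the point $u(r)$ is smaller than the midpoint of $u(p)u(q)$ in all coordinates. By $(*)$, this segment is not an edge.

Otherwise, put $m=u(p\wedge q)$. By symmetry, assume that $p$ is smaller than $q$ in the first coordinate only. Choose $a$ so that $au_1/m_1+u_2/m_2+u_3/m_3$ takes the same value at $u(p)$ and $u(q)$. Both $a$ and this value tend to 2. The function is at least 4 at the added points and tends to infinity at all other image points. So $u(p)u(q)$ is an edge. All inequalities used are strict. ∎

In particular, the front is planar. It remains to bound $\Phi(F_M)$ by the number of fronts.

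**Lemma 18.** *Give each of some boxes $R_i$ a free cell inside $R_i$, so that no given cell dominates another. Then some realization makes all the corresponding points undominated. Moreover, fix an axis, and let $n_c$ count the boxes whose cell lies in the column $c$ parallel to it. Then $\sum_cn_c\log n_c=O(n+\log N_{\rm PF}(F))$.*

*Proof.* Take the first axis. Only coordinate orders matter, so assume the grid values are consecutive integers. For a box whose cell has center $(\alpha,\beta,\gamma)$, put
$$q_i=(\alpha,\beta,\gamma)-\delta(\beta+\gamma)(1,1,1),$$
with $\delta>0$ very small.

If $i$ and $j$ are in different columns, then $q_j$ is at least $\delta$ smaller than $q_i$ in some coordinate. This is clear if the cell of $j$ has a smaller index on some axis. Otherwise the two cells tie on some axis, and $\beta+\gamma$ is larger for $j$.

Order the boxes of each column arbitrarily. If $R_i$ is the $s$-th box of its column, place its point at $q_i+(0,s\eta,-s\eta)$, with $0<n\eta\ll\delta$. Place all remaining points at their lower corners.

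No point from another column dominates anything within distance $O(n\eta)$ of $q_i$. Neither does a lower corner, because the cell is free. Within a column, the second coordinates increase and the third coordinates decrease. So all points placed in cells are undominated, and consecutive points of each column are joined in the front. This survives a perturbation to distinct coordinates.

We can thus realize at least $\prod_c\lfloor n_c/2\rfloor!$ matchings, and each front contains at most $8^n$ of them. ∎

**Lemma 19.** *For every $M>16$, we have $\Phi(F_M)=O(n+\log N_{\rm PF}(F))$.*

*Proof.* Fix $W$ and an assignment as in Definition 6. By Lemma 7 and genericity, each assigned box contains a point $y_i$ that lies on an edge of its facet and in the image of an open cell. The polytope $W$ contains the three added points and meets every image box. By $(*)$, these cells are free and none dominates another.

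We claim that the cells met by any segment lie in $O(1)$ columns. Clip the segment to the bounding box of the image boxes, and cut it at its midpoint. Each half has the form $(1-t)a+tb$ with $0\le t\le1/2$. Its $k$-th coordinate is within a factor 2 of $\max(a_k,tb_k)$. After three more cuts, each coordinate is within a factor 2 of either a constant or a constant multiple of $t$.

On one of these subsegments, coordinates of the first kind vary by a factor of at most 4. Let $k$ be the first axis of the second kind, if there is one, and let $E$ be the extent of $F$ on that axis. Then $t$ varies by a factor of at most $4M^E$. So later coordinates vary by a factor of at most $16M^E<M^{E+1}$. By our scaling, each coordinate other than the $k$-th passes at most one grid value. This proves the claim.

Split the boxes assigned to each facet among these $O(1)$ columns. This decreases $\sum_fn_f\log n_f$ by $O(n)$. Merging groups that belong to the same column does not decrease it. Lemma 18, applied to each of the three axes, finishes the proof. ∎

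**Theorem 20.** *For axis-aligned boxes in $\mathbb R^3$, polynomial preprocessing allows the Pareto front to be explicitly reconstructed in universally optimal expected time.*

*Proof.* Discard every box without a free cell. Its point is always dominated, so the front is unchanged. Let $n'$ boxes remain.

Run both phases of Theorem 15 on $F_M$, treating $M$ as arbitrarily large. Perturb the image points infinitesimally within their boxes to obtain general position. Every test reduces to the signs of $O(1)$ sums, each with $O(1)$ terms of the form $aM^t$. We evaluate such a sign in constant time by collecting equal exponents and taking the leading term.

There are only finitely many possible tests, so the executions agree with those for one sufficiently large real $M$. By Lemmas 17 and 19, we obtain the front in $O(n'+\log N_{\rm PF}(F))$ expected time.

For the lower bound, give each remaining box a coordinatewise minimal free cell inside it. Suppose the cell $c$ of $R_i$ dominates another chosen cell $c'$. The coordinatewise maximum of $c'$ and the lowest cell of $R_i$ is free, lies in $R_i$, and is at most $c$. By minimality it equals $c$, which forces $c$ to be the lowest cell of $R_i$. But then the lower corner of $R_i$ dominates $c'$, a contradiction.

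By Lemma 18, some front therefore has $n'$ vertices. Together with Observation 1, every algorithm has universal cost $\Omega(n'+\log N_{\rm PF}(F))$. ∎

## A Proofs of Lemmas 2–5

*Proof of Lemma 2.* Each point of $Z\setminus X$ violates one recorded facet. If $p$ violates one of these facets, return it. Otherwise, intersect $\operatorname{conv}Z$ with their halfspaces. The result contains $p$ and lies in $X$. Each of its vertices is in $Z\cap X$ or on a recorded facet. Those facets have $O(1)$ vertices in total. By Carathéodory's theorem, we find the four points by exhaustive search. ∎

*Proof of Lemma 3.* Shrink $A$ infinitesimally, and perturb the polars of both polytopes by still smaller amounts. We may then assume that no four distinct facet planes meet. Witnesses remain valid in the limit.

Thin $A$ once to obtain $A^+$, unless it has constant size. Thin $B$ a constant number of times to obtain $B^+$ with $|B^+|\le|B|/4+O(1)$. Compute $A'=A^+\cap B^+$ by merging, and recurse on $A'\subseteq B^+$. For a constant $c>0$,
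$$|A'|+|B^+|\le|A^+|+2|B^+|\le(1-c)(|A|+|B|)+O(1).$$

The three facets at a vertex $v$ of $A$ are pairwise adjacent, so at least two survive in $A^+$. Since $A\subseteq A'\subseteq A^+$, these two share an edge of $A'$ that contains $v$. Bucket sorting the pairs of facet labels finds all these edges in linear time. The witnesses of the two endpoints give a witness for $v$ in $B^+$, and Lemma 2 turns it into one in $B$.

The total time is linear. The dual statement follows by applying this to $B^\circ\subseteq A^\circ$. ∎

*Proof of Lemma 4.* Find each $V_K(y)$ by graph search. Triangulate the normal cone of each vertex $v$ in a zigzag, so that every facet normal spans at most nine cones overall. For each cone $\tau$ at $v$, compute the hull of the vertices of its three facets and the points of $Y$ that violate one of them.

In every direction of $\tau$, each other point of $Y$ is strictly below $v$, and the extreme face of $K$ lies in one of the three facets. So the local hull and $\operatorname{conv}(K\cup Y)$ have the same facets with outer normal in $\tau$.

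The local hulls take $O(|K|+\sum_fw_Y(f)^2)$ time in total. Bucket sorting removes duplicate facets and restores the adjacencies. ∎

*Proof of Lemma 5.* Consider an oriented triangle spanned by points of $X\cup D$, with no point of $X$ beyond it. Let it have $d\le3$ vertices outside $X$, and $w$ points of $D$ beyond it. It is a facet of $K$ with probability
$$\rho^d(1-\rho)^w\le8e^{-\rho w/2}\,(\rho/2)^d(1-\rho/2)^w.$$
Since $w^2e^{-\rho w/2}=O(\rho^{-2})$, the expected sum is $O(\rho^{-2})$ times the expected number of facets at sampling rate $\rho/2$. That number is $O(|X|+\rho|D|)$.

For the last statement, the size of a $2\rho$-sample of $w$ points has second moment at most $2\rho w+4\rho^2w^2\le1+5\rho^2w^2$. Sum this over the facets of $K$. ∎
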